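\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\bit}{\itshape\bfseries}

\begin{document}

\title[]{Mating a cubic polynomial with almost every lemon limb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study matings of hyperbolic postcritically finite cubic polynomials, one of which is arbitrary while the other has a fixed critical point. Maps of the second kind lie in lemon limbs, indexed by the periodic angles of the doubling map. We prove that a cubic with $N$ postcritical points is geometrically mateable with all such maps in the limb of angle $t \neq 0$, unless $t$ is obtained by a tuning of period between $2$ and $N$. In particular, there is no obstruction when the period of $t$ has no prime factor $\leq N$, and the proportion of limbs of period $q$ that contain a non-mateable map is $O(2^{-q/2})$. An example shows that in an exceptional limb the mating can be obstructed without having a Levy cycle.
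\end{abstract}

\maketitle

\tableofcontents

\section{An aerial view}

The subject of this paper is a cubic counterpart of the conjugate limb theorem for quadratic matings. Mating, introduced by Douady and Hubbard, glues the filled Julia sets of two polynomials along their boundaries and asks whether the resulting dynamical system is a rational map. In degree $2$ the answer of Rees, Shishikura and Tan is read off from the Mandelbrot set: two postcritically finite quadratics can be mated unless they lie in conjugate limbs \cite{Re,Shi,T1}. Once one polynomial is fixed, a single limb has to be discarded, and every postcritically finite map in the other limbs is an admissible partner.

Finding a substitute in degree $3$ is an old problem (see \cite{BEK} for background). The quadratic proof rests on the fact that an obstructed map has a Levy cycle, and Shishikura and Tan \cite{ST} showed that this fails for cubic matings. The positive results we know of either treat special families or exclude this phenomenon by hypothesis. Tan \cite{T2} analyzed the matings that produce cubic Newton maps. Sharland \cite{Sh1,Sh2} proved that obstructions contain Levy cycles when \emph{both} polynomials have a fixed critical point, and studied the limbs in which they occur. Park \cite{Pa} proved that Levy cycles decide mateability when one polynomial has core entropy zero. Bartholdi and Dudko \cite{BD} showed that the topological mating of two hyperbolic postcritically finite polynomials exists exactly when there is no loop of periodic rays; this does not decide whether it is rational. None of these results provides an arbitrary cubic with a whole limb of partners.

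We show that every hyperbolic postcritically finite cubic has such limbs, and that in the family of cubics with a fixed critical point almost all limbs are of this kind. There is no assumption on the entropy of either polynomial.

The method comes from the work of Petersen and Zakeri on lemon limbs \cite{PZ}. They blow up a periodic orbit of the doubling map to a pair of interlacing \emph{simulating orbits} of the tripling map. The rays with these angles cut the cubic into a central quadratic part and a peripheral part. They then build cubics by surgery from a central quadratic map with a hole in its domain. We run this construction backwards on an obstructed mating. Apart from certain Levy cycles, an obstruction forces a cycle of holes, and filling them in reveals a central quadratic polynomial whose period is bounded in terms of the arbitrary partner. The simulating orbits show that the periodic rays of this polynomial cannot cut through a limb of large period, and this pins down the angle of the limb.

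\section{Summary of results}

By a {\bit center} we mean a monic polynomial that is hyperbolic and postcritically finite. Two centers $f,g$ of the same degree are {\bit topologically mateable} if identifying the landing points of $R_f(\theta)$ and $R_g(-\theta)$ for all $\theta$ turns $K_f \sqcup K_g$ into a sphere. They are {\bit geometrically mateable} if, in addition, the induced map of this sphere is conjugate to a rational map.

Every center $f \neq z^3$ in the lemon family $z \mapsto z^3+3\mu z^2$ belongs to a limb $\LL_0(t)$ or a rotated limb $-\LL_0(t)$, where $t \in \mathbb{R}/\mathbb{Z}$ is periodic under doubling (see \cite{M1,Ro} and \cite[\S 4]{PZ}). Conjugating both $f$ and $g$ by $z \mapsto -z$ exchanges the two kinds of limbs without changing the mating, so we only discuss the first kind.

For $n \geq 2$, call an angle $t$ {\bit $n$-tuned} if there is a quadratic center $Q$ of period $n$ such that $R_Q(t)$ lands on the boundary of a periodic bounded Fatou component of $Q$. If $t$ is periodic and $n$-tuned, then $n$ divides its period.

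\begin{thmx}[Obstructions occur only in tuned limbs]\label{A}
Let $g$ be any cubic center, with $N$ postcritical points in the plane. Suppose some center $f \in \LL_0(t)$ is not geometrically mateable with $g$. Then $t=0$ or $t$ is $n$-tuned for some $2 \leq n \leq N$.
\end{thmx}

For a given $N$, we call the periodic angles allowed by this conclusion {\bit exceptional}. They are rare:

\begin{corx}[Almost every limb consists of partners]\label{B}
Let $g$ and $N$ be as above.
\begin{enumerate}
\item[(i)] If the period $q>1$ of $t$ has no prime factor $\leq N$, then every center in $\LL_0(t)$ is geometrically mateable with $g$.
\item[(ii)] Among the roughly $2^q$ limbs $\LL_0(t)$ of period $q$, at most $N2^N \cdot 2^{q/2}$ contain a center that is not geometrically mateable with $g$.
\end{enumerate}
\end{corx}

The bound in (i) is optimal up to one unit. If $f$ is the center in $\LL_0(t)$ whose free critical point has period $q$, then its complex conjugate has $N=q+1$ postcritical points and is not even topologically mateable with $f$.

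Theorem \ref{A} cannot be proved by looking at Levy cycles alone. In contrast to Sharland's theorem on two fixed critical points \cite{Sh1}, a single fixed critical point does not rule out the phenomenon of Shishikura and Tan:

\begin{thmx}[An obstruction without Levy cycles]\label{C}
There are a center $f \in \LL_0(1/3)$ and a cubic center $g$ with three postcritical points that are topologically but not geometrically mateable.
\end{thmx}

The proof of Theorem \ref{A} is organized as follows.

\begin{enumerate}[leftmargin=*]
\item[$\bullet$] In \S\ref{lemon} we use the simulating orbits to show that maps in a limb of period $q$ have no periodic cut points of period less than $q$.

\item[$\bullet$] In \S\ref{rays} we prove a rigidity property of the simulating orbits: every system of ray loops that obeys their counting identity must contain them (Proposition \ref{rigid}). This takes care of the Levy cycles that we will meet.

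\item[$\bullet$] In \S\ref{anatomy} we show that an arbitrary obstruction produces an invariant Levy curve, an invariant subsurface of degree $1$, or a cycle of at most $N$ holes (Proposition \ref{dich}).

\item[$\bullet$] In \S\ref{central} we fill in the holes and compare the resulting quadratic polynomial with $f$.
\end{enumerate}

Theorem \ref{C} is proved in the Appendix. Besides \cite{PZ}, we borrow the innermost curve argument of Berstein and Levy (see \cite{BFH}), the passage from Levy cycles to ray classes \cite{T1,ST}, and the attention to disks with an annular preimage \cite{ST,Sh1}.

\medskip
\noindent
{\bf What remains open.} We do not obtain a mateability criterion for all pairs of cubics, or even for all pairs considered here. The following questions are left unanswered.
\begin{enumerate}[leftmargin=*]
\item For a given $g$, do only finitely many limbs contain a non-mateable center?
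\item Which centers in an exceptional limb are mateable with $g$? By Theorem \ref{C}, the answer cannot be given by ray loops alone.
\item Does Theorem \ref{A} hold when critical points are allowed in the Julia sets?
\end{enumerate}

\section{Cut points in a lemon limb}\label{lemon}

The notation below is used throughout.
\begin{enumerate}[leftmargin=*]
\item[$\bullet$] $\T=\mathbb{R}/\mathbb{Z}$, and $\m_k:\T \to \T$ is multiplication by $k$.
\item[$\bullet$] $t$ has period $q$ under $\m_2$, and $f \in \LL_0(t)$ is a center.
\item[$\bullet$] $a$ is the marked fixed critical point of $f$, and $a'$ is its other preimage. The Fatou components containing them are $B$ and $B'$.
\item[$\bullet$] $c$ is the other critical point of $f$, and $v=f(c)$.
\item[$\bullet$] A {\bit cut point} is the landing point of at least two external rays.
\end{enumerate}

\subsection{Simulating orbits}\label{sim}

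We recall the following facts from \cite[\S 3.2 and \S 4.2]{PZ}; see also \cite{M1,Ro}. The basin $B$ is a Jordan domain. Write $z(s) \in \bd B$ for the landing point of the internal ray at angle $s$. The angles of the external rays landing on $\bd B$ form a Cantor set, whose complementary arcs we call {\bit gaps}. The rays at the two ends of a gap land together on $\bd B$ and bound a {\bit wake}. No third ray lands at their landing point, and distinct wakes have disjoint closures.

For $j \in \mathbb{Z}/q\mathbb{Z}$ there is a wake $W_j$ attached at $z(2^jt)$. We call its gap $I_j=(x_j,y_j)$ a {\bit petal}. The sets $\{x_j\}$ and $\{y_j\}$ are the simulating orbits of $t$. They have period $q$ under $\m_3$, and
\begin{equation}\label{length}
|I_j|=\frac{3^{j-1}}{3^q-1} \qquad (1 \leq j \leq q).
\end{equation}
Every gap other than $I_0=I_q$ maps homeomorphically onto a gap. In particular $I_j$ maps onto $I_{j+1}$ for $j \neq 0$. The rays at angles $y'=y_0-1/3$ and $x'=x_0+1/3$ land together on $\bd B'$ and bound a sub-wake $W' \subset W_0$ containing $B'$. The map $f$ sends $W'$ conformally onto $\mathbb{C} \sm \ov{W_1}$. It sends $W_0 \sm \ov{W'}$ onto $W_1$ with degree $2$, so $v \in W_1$.

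\begin{lemma}[Cut points have large period]\label{cut}
Suppose two distinct periodic rays of $f$ land at the same point. Then this point, and hence each of the rays, has period at least $q$. If the rays have period $q$, their angles are $x_j,y_j$ for some $j$.
\end{lemma}

\begin{proof}
For each $m$, the $m$-th images of the two angles bound an arc $J_m$ in the closure of a gap. If this gap is not $I_0$, then $|J_{m+1}|=3|J_m|$. The same holds if both rays lie in $W'$: the sector over $J_m$ then misses $B'$, so its conformal image misses $B$. In the remaining case both angles lie in $[x_0,y'] \cup [x',y_0]$, and $J_{m+1} \subset \ov{I_1}$.

The lengths cannot triple forever, so the last case occurs. The orbit of the landing point then visits the disjoint sets $\ov{W_1},\dots,\ov{W_q}$, which proves the first claim. Angles of period $q$ are multiples of $1/(3^q-1)$, so by \eqref{length} the only ones in $\ov{I_1}$ are $x_1$ and $y_1$.
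\end{proof}

\subsection{Tuned angles}

We use three standard facts on quadratic polynomials (see \cite{M2}, and compare \cite[\S 6]{PZ}).
\begin{enumerate}
\item[(Q1)] Let $U$ be a periodic bounded Fatou component of a quadratic center of period $n \geq 2$. The rays landing at the root of $U$ have period $n$. The cut points on $\bd U$ are the iterated preimages of the root under the first return map. Every ray that does not land on $\bd U$ is separated from $U$ by two rays landing at one of these points.
\item[(Q2)] Every angle of period $q \geq 2$ is $q$-tuned. Hence all angles of period $q \leq N$ are exceptional.
\item[(Q3)] Suppose the orbit of $t$ is partitioned into $n \geq 2$ pairwise unlinked sets of $r \geq 2$ angles, and $\m_2$ permutes these sets preserving the cyclic order in each. They then form a satellite orbit portrait, and $t$ is $n$-tuned.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{B} from Theorem \ref{A}]
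Part (i) holds because $n$ divides the period of an $n$-tuned angle. Part (ii) is trivial for $q \leq N$, so let $q>N \geq n$. There are at most $2^{n-1}$ quadratic centers of period $n$, each with $n$ periodic bounded components $U$. The first return map on $\bd U$ is conjugate to $\m_2$, so by (Q1) at most $2^{q/n}$ rays of period $q$ land on $\bd U$. Now sum over $2 \leq n \leq N$.
\end{proof}

\section{Ray classes of the formal mating}\label{rays}

From now on $g$ is a cubic center with postcritical set $P_g$ and $N=\#P_g$. If $N=1$, then $g$ is conjugate to $z^3$ and the mating is $f$ itself. So we assume $N \geq 2$.

\subsection{The formal mating}

Compactify the dynamical planes of $f$ (north) and $g$ (south) by circles at infinity, and glue the angle $\theta$ of the first to the angle $-\theta$ of the second. This gives a sphere $S$ with equator $\T$. The {\bit formal mating} $F:S \to S$ acts as $f$, $g$ and $\m_3$ on the two hemispheres and the equator.

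The {\bit ray} at $\theta \in \T$ is the closure of $R_f(\theta) \cup R_g(-\theta)$ in $S$. A {\bit ray class} is a maximal union of rays any two of which are joined by a finite chain of intersecting rays. If a class contains a periodic ray, all its rays have the same period, so it is a finite graph. Its vertices are landing points, and its complementary components are called {\bit faces}.

We mark the set $P=P_f \cup P_g \cup \{a'\}$. Curves lie in $S \sm P$, and isotopies fix $P$. Since $f$ and $g$ are hyperbolic,
\begin{equation}\label{hyp}
\text{every non-empty } Z \subset P \text{ with } F(Z) \subset Z \text{ contains a critical point.}
\end{equation}

A {\bit lift} of a curve is a component of its preimage. A {\bit multicurve} is a family of disjoint, non-homotopic Jordan curves, each with at least two marked points on either side. The $(\eta,\ga)$ entry of its Thurston matrix is the sum of $1/\deg(F|_{\ga'})$ over the lifts $\ga'$ of $\ga$ homotopic to $\eta$. The multicurve is an {\bit obstruction} if this matrix has spectral radius $\geq 1$. We rely on two theorems.
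\begin{enumerate}[leftmargin=*]
\item[$\bullet$] A marked postcritically finite branched covering with a periodic critical point is equivalent to a rational map if and only if it has no obstruction \cite{DH,BCT}.
\item[$\bullet$] If the formal mating of two centers is equivalent to a rational map, then they are geometrically mateable \cite{Re,Shi}.
\end{enumerate}

\subsection{Limits of lifts}

Consider a path that is closed, or joins two points of $\T$, or begins and ends at $a$ along internal rays. Call it {\bit tame} if it otherwise avoids $P$, meets $\T$ finitely many times, and follows a ray near each of these meetings.

\begin{lemma}\label{shrink}
Let $\beta_m$ be a lift of a tame path $\beta$ under $F^{\circ m}$, with $m \to \infty$. Assume $\beta_m$ is of the same kind as $\beta$. Suppose the angles at which $\beta_m$ meets $\T$ converge, and so do its internal angles at $a$, if any. Then the limiting rays and the landing points of the limiting internal rays belong to one ray class. Moreover, $\beta_m$ eventually lies in any given neighborhood of the union of all these rays. If $\beta$ is a closed curve in $S \sm P$ that misses $\T$, then $\beta_m$ is eventually null-homotopic.
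\end{lemma}

\begin{proof}
The equator cuts $\beta$ into finitely many pieces. Each consists of two tails, along external or internal rays, and a compact middle part that avoids the postcritical set. By hyperbolicity, the lifts of the middle parts approach the Julia sets and their diameters tend to $0$. The lifts of the tails run along rays, and closed rays depend continuously on their angles since the Julia sets are locally connected. Hence the two limiting rays of each piece land together. A closed curve missing $\T$ has no tails, so its lifts shrink toward a Julia set, away from $P$.
\end{proof}

An isotopy from the identity to a homeomorphism $H_0$ lifts repeatedly under $F$. This gives homeomorphisms $H_m$, isotopic to the identity, with $F \circ H_{m+1}=H_m \circ F$. For $X \subset S$ we write
$$
X^0=X, \qquad X^{m+1}=H_m(X^m).
$$

\begin{lemma}[Levy cycles converge to ray loops]\label{levy}
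Let $\{\ga_i\}$ be a multicurve and $\pi$ a permutation such that each $\ga_i$ is homotopic to a degree $1$ lift $\ga'_i$ of $\ga_{\pi(i)}$. After moving the multicurve by an isotopy, we can choose $H_0$ with $H_0(\ga_i)=\ga'_i$ so that the following holds. The points of $\ga_i^m \cap \T$ converge, and $\ga_i^m$ eventually lies in any given neighborhood of the union $G_i$ of the limiting rays. Each $G_i$ is a connected graph of periodic rays that contains a loop, and $F(G_i)=G_{\pi(i)}$.
\end{lemma}

\begin{proof}
Make the $\ga_i$ tame and in minimal position with $\T$, with $k_i$ crossings. The curve $\ga'_i$ has $k_{\pi(i)}$ crossings, so $k_{\pi(i)} \geq k_i$. Equality must hold for all $i$, so the $\ga'_i$ are in minimal position too. By Lemma \ref{shrink}, $k_i>0$.

Isotopic multicurves in minimal position with $\T$ differ by an isotopy that preserves $\T$ (compare \cite[Lemma 2.9]{FM}). Use it to define $H_0$. Then $H_m$ moves the points of $\T$ by $O(3^{-m})$, so the crossings of $\ga_i^m$ converge. Since $F(\ga_i^{m+1})=\ga^m_{\pi(i)}$, the finite sets of limiting angles map onto one another, hence consist of periodic angles. Now apply Lemma \ref{shrink}. If $G_i$ were a tree, $\ga_i^m$ would eventually lie in a disk free of marked points, which is impossible.
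\end{proof}

\subsection{Rigidity of the simulating orbits}

We first note that
\begin{equation}\label{sector}
\begin{gathered}
\text{a sector bounded by two distinct co-landing periodic rays of } g\\
\text{contains a point of } P_g.
\end{gathered}
\end{equation}
Otherwise we could pull the sector back univalently along the periodic pair of rays. After a full period we would recover the same sector with a smaller angular size.

Under $\m_3$, the union of the petals covers itself twice and the rest of the circle once. The next result shows that this counting identity detects the simulating orbits.

\begin{proposition}\label{rigid}
Let $G$ be a finite union of periodic rays with $F(G)=G$. Let $h:S \sm G \to \{0,1\}$ be locally constant, with $h(a)=0$ and
\begin{equation}\label{transfer}
\sum_{F(z)=w} h(z)=1+h(w) \qquad (w \notin G),
\end{equation}
preimages being counted with multiplicity. Then $t$ is exceptional.
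\end{proposition}

\begin{proof}
When $w$ crosses a ray of $G$, exactly one preimage of $w$ crosses $G$, and it does so along the periodic preimage of that ray. By \eqref{transfer}, $F$ therefore preserves the signed jump of $h$ across the rays of $G$. Deleting the rays with no jump, we may assume that $h$ jumps across every ray of $G$. Then $G \neq \emptyset$, since no constant satisfies \eqref{transfer}, and every vertex of $G$ has even valence.

\smallskip
{\it Step 1: The corners visible from $B$ are permuted.} Let $\Om$ be the component of $\mathbb{C} \sm G$ in the northern plane that contains $B$, so $h=0$ on $\Om$. The component $\Om_2$ of $f^{-1}(\Om)$ containing $B$ has degree at least $2$. It avoids $G$, so it lies in $\Om$. By \eqref{transfer}, $f^{-1}(\Om)$ must have one more component, on which $h=1$.

At each vertex on $\bd \Om$, the domain $\Om$ fills the corner between two consecutive rays of $G$. The periodic preimages of these rays bound a corner in which $h=0$, since jumps are preserved. Near its vertex this corner lies in $f^{-1}(\Om)$, hence in $\Om_2 \subset \Om$. Thus the finite set of corners of $\Om$ is backward invariant, and so it is permuted by $f$.

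\smallskip
{\it Step 2: $G$ contains the simulating rays.} Behind each corner of $\Om$ lies an arc $(\alpha,\beta)$ of angles, contained in a gap. These arcs are pairwise disjoint, and $(\alpha,\beta) \mapsto (3\alpha,3\beta)$ permutes them. An arc shorter than $1/3$ has its length tripled, so some arc $(\alpha,\beta)$ has length at least $1/3$. It lies in $I_0$, with $\alpha \in [x_0,y']$ and $\beta \in [x',y_0]$. The next $q$ arcs then lie in $I_1,\dots,I_q$, and the last of them, $(\hat\alpha,\hat\beta) \subset I_0$, satisfies
$$
\hat\alpha-x_0=3^q(\alpha-x_0), \qquad y_0-\hat\beta=3^q(y_0-\beta).
$$
Hence $(\hat\alpha,\hat\beta) \subset (\alpha,\beta)$. By disjointness the two arcs coincide, so $\alpha=x_0$ and $\beta=y_0$. It follows that $G$ contains the union $G_0$ of the $2q$ simulating rays, and that $h=1$ on the side of each that faces its petal.

\smallskip
{\it Step 3: The picture in the south.} A ray of $G$ that meets $G_0$ has period $q$ and ends at a cut point of $f$. By Lemma \ref{cut} it belongs to $G_0$. Thus $G_0$ is a union of components of $G$.

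The graph $G_0$ cuts the southern hemisphere into polygons, whose boundaries consist of arcs of $\T$ alternating with corners. Since $h$ is constant in a corner, a polygon that abuts one petal abuts only petals. The map $F$ permutes the corners, and it permutes the endpoint pairs of the petals cyclically. So there are $n$ such polygons $\Pi_0,\dots,\Pi_{n-1}$, each abutting $r$ petals, where $q=nr$ and $\Pi_j$ abuts the petals $I_i$ with $i \equiv j \pmod n$. The boundary cycle of $\Pi_j$ is carried to that of $\Pi_{j+1}$.

For $j \neq 0$, $F$ maps $\bd \Pi_j$ homeomorphically onto $\bd \Pi_{j+1}$, hence $\Pi_j$ conformally onto $\Pi_{j+1}$. The part of $\bd \Pi_0$ outside $I_0$ lies on the boundary of a single component of $F^{-1}(\Pi_1)$. This component abuts both $[x_0,y']$ and $[x',y_0]$, so it contains a critical point of $g$. The orbit of this point visits all the $\Pi_j$, which gives $n \leq N$. Behind the $r$ corners of $\Pi_0$ lie $r$ disjoint sectors, so $r \leq N$ by \eqref{sector}.

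If $n=1$ or $r=1$, then $q \leq N$. Otherwise the sets $\{2^it: i \equiv j \pmod n\}$ satisfy the hypothesis of (Q3), because the petals have the same cyclic order as their internal angles. In either case $t$ is exceptional.
\end{proof}

\begin{corollary}\label{fixed}
If a fixed class $C$ of periodic rays contains a loop, then $t$ is exceptional.
\end{corollary}

\begin{proof}
Let $r$ be the period of the rays of $C$. The loop passes through a cut point of $f$, so $q \leq r$ by Lemma \ref{cut}, and we may assume $r \geq 2$. The map $F$ acts on the plane graph $C$ as an automorphism of order $r$ that preserves cyclic orders and leaves no edge invariant. This action extends to a homeomorphism of $S$ conjugate to a rotation. Therefore it fixes a vertex or two faces.

At least $r$ rays land at a fixed vertex. If the vertex is in the north, $q=1$ by Lemma \ref{cut}. If it is in the south, $q \leq r \leq N$ by \eqref{sector}.

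Otherwise, let $h$ be the indicator function of a fixed face that does not contain $a$. Then $F$ preserves the jumps of $h$, so $\sum_{F(z)=w}h(z)-h(w)$ is a constant integer $s$. Integrating over $\T$ gives $s=2\ell$, where $\ell \in (0,1)$ is the length of the part of $\T$ in the face. Hence $s=1$ and Proposition \ref{rigid} applies.
\end{proof}

\section{Anatomy of an obstruction}\label{anatomy}

\subsection{Split curves}

For a Jordan curve $\ga$, let $O(\ga)$ be the complementary disk that contains $a$, and let $D(\ga)$ be the other one. We say that $\ga$ {\bit encloses} what lies in $D(\ga)$, and write $P(\ga)=P \cap D(\ga)$. The curve $\ga$ is {\bit polar} if it encloses $a'$. It is {\bit split} if $F^{-1}(O(\ga))$ is disconnected.

\begin{lemma}\label{split}
\begin{enumerate}
\item[(i)] If a lift $\ga'$ of $\ga$ is not polar, then $F:D(\ga') \to D(\ga)$ is proper.
\item[(ii)] Only split curves have polar lifts. A split curve $\ga$ has exactly two, $\ga^-$ and $\ga^+$, with $\ga^- \subset D(\ga^+)$. The map $F:D(\ga^-) \to O(\ga)$ is a homeomorphism. The annulus between $\ga^-$ and $\ga^+$ maps properly onto $D(\ga)$ and contains $1+\deg(F|_{\ga^+})$ critical points. In particular, $\ga$ encloses a critical value of $g$.
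\item[(iii)] A curve that encloses a split curve is split. Of two disjoint split curves, one encloses the other. If $\ga$ encloses $\eta$ and both are split, then $\ga^+$ encloses $\eta^+$ and $\eta^-$ encloses $\ga^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every component of $F^{-1}(O(\ga))$ contains the double preimage $a$ or the simple preimage $a'$ of $a$. So either there is one component, or there are two, of degrees $2$ and $1$. In the second case the component of degree $1$ is a disk $D(\ga^-)$, and it lies in one complementary disk $D(\ga^+)$ of the other component. All remaining complementary disks of the component containing $a$ are components of $F^{-1}(D(\ga))$. The count of critical points is the Riemann--Hurwitz formula, and only one of them can be $c$. This proves (i) and (ii).

Two split curves with disjoint disks $D$ would give four critical points besides $a$, whereas $F$ has three. The rest of (iii) follows by comparing preimages of the nested disks $O(\ga) \subset O(\eta)$.
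\end{proof}

Suppose now that $F$ is obstructed, and take an obstruction $\Ga_0$ whose matrix is irreducible. If $\eta \in \Ga_0$ is homotopic to a lift of $\ga \in \Ga_0$, call $\ga$ a {\bit parent} of $\eta$ and $\eta$ a {\bit child} of $\ga$. By irreducibility, a non-empty subfamily closed under taking parents, or under taking children, is all of $\Ga_0$.

\begin{lemma}\label{polar}
$\Ga_0$ contains a polar curve, and hence a split curve.
\end{lemma}

\begin{proof}
Suppose no curve of $\Ga_0$ is polar, so Lemma \ref{split}(i) applies to all lifts that represent curves of $\Ga_0$. Let $\ga \in \Ga_0$ be innermost, and let $\ga'$ be a lift representing a child of $\ga$. If this child enclosed another curve of $\Ga_0$, a lift representing that curve would lie in $D(\ga')$. Its image would be a curve of $\Ga_0$ inside $D(\ga)$, which is impossible. So children of innermost curves are innermost, and the disks $D(\ga)$ for $\ga \in \Ga_0$ are pairwise disjoint.

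Following a marked point in each disk, we see that each curve of $\Ga_0$ is homotopic to exactly one lift of exactly one curve of $\Ga_0$. The matrix is therefore a weighted cyclic permutation, and all these lifts have degree $1$. The union of the sets $P(\ga)$ now contradicts \eqref{hyp}.
\end{proof}

\subsection{Levy pieces and cycles of holes}

Adding iterated lifts, we enlarge $\Ga_0$ to a multicurve $\Ga$ such that the essential components of $F^{-1}(\Ga)$ represent exactly the curves of $\Ga$ (see \cite[\S 2]{BD}). Among the curves of $\Ga$ and their lifts, an essential curve $\ga$ is determined up to homotopy by $P(\ga)$. Any two of the sets $P(\ga)$ are nested or disjoint. An inessential lift encloses at most one marked point, or all of $P \sm \{a\}$.

\begin{proposition}\label{dich}
If $F$ is obstructed, one of the following holds.
\begin{enumerate}
\item[(a)] Some curve of $\Ga$, or some component of $S \sm \Ga$, is isotopic to a degree $1$ lift of itself.
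\item[(b)] For some $2 \leq n \leq N$ there are disjoint disks $\De_i=D(\delta_i)$, where $\delta_i \in \Ga$ and $i \in \mathbb{Z}/n\mathbb{Z}$, such that $\delta_i$ is homotopic to a lift $\delta'_i$ of $\delta_{i+1}$. The curve $\delta_1$ is split and $\delta'_0=\delta_1^+$. For $i \neq 0$, the map $F:D(\delta'_i) \to \De_{i+1}$ is proper.
\end{enumerate}
\end{proposition}

\begin{proof}
List the split curves of $\Ga$ as $\ga_1,\dots,\ga_m$, from the outermost to the innermost, so $m \geq 1$. Put $A_j=P(\ga_j)$, $A_j^\pm=P(\ga_j^\pm)$ and $A_0=P \sm \{a\}$. The polar lifts of $\Ga$ give the chain
\begin{equation}\label{chain}
a' \in A_1^- \subset \cdots \subset A_m^- \subset A_m^+ \subset \cdots \subset A_1^+,
\end{equation}
and $P(\ga)$ occurs in this chain for every polar $\ga \in \Ga$. Note that $A_m^- \neq A_0$, since $D(\ga_m^-)$ contains no critical point while $A_0$ contains one. By Lemma \ref{split}(iii),
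\begin{equation}\label{between}
\text{no member of \eqref{chain} lies strictly between } A_{j+1} \text{ and } A_j \quad (0 \leq j<m).
\end{equation}
Let $p \geq 0$ be the number of polar curves among the $\ga_j$; these are $\ga_1,\dots,\ga_p$. We distinguish three cases.

\smallskip
{\it Case 1: $A_p \subset A_m^-$.} Then $p \geq 1$, and $A_1^- \subset A_1$ by \eqref{between}. Let $j \leq p$ be the largest index with $A_j^- \subset A_j$. If equality holds, $\ga_j$ satisfies (a). So assume $A_j^- \subsetneq A_j$. This forces $j<m$, and we claim that
\begin{equation}\label{claim}
A_{j+1}^-=A_j.
\end{equation}

If $j<p$, then $A_{j+1}^- \supsetneq A_{j+1}$, so $A_{j+1}^- \supset A_j$ by \eqref{between}. Since $A_j$ occurs in \eqref{chain} and strictly contains $A_j^-$, we get \eqref{claim}.

If $j=p$, let $i>p$ be the smallest index with $A_i^-=A_p$. The set $A_{p+1}$ misses $a'$, so by \eqref{between} it is disjoint from $A_{i-1}^-$. It therefore lies between $\ga_{i-1}^-$ and $\ga_i^-$. It contains no critical point, and $F(A_{p+1}) \subset A_{i-1}$. If $i>p+1$, this contradicts \eqref{hyp}. Hence $i=p+1$, and \eqref{claim} holds again.

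Let $X$ be the component of $S \sm \Ga$ just inside $\ga_j$, and let $X'$ be its homeomorphic lift in $D(\ga_{j+1}^-)$. The outer boundary of $X'$ is $\ga_{j+1}^-$, which is homotopic to $\ga_j$ by \eqref{claim}. Each inner boundary curve of $X'$ encloses a proper subset of $A_j$, because one of them is $\ga_j^-$ and the others do not enclose $a'$. An inner boundary curve $\eta$ of $X$ is homotopic to a lift of a curve of $\Ga$, and this lift lies in a closed hole of $X'$. The boundary of that hole is essential and encloses a set containing $P(\eta)$ and strictly contained in $A_j$. So it is homotopic to $\eta$. As $X$ and $X'$ have equally many boundary curves, they are isotopic, and (a) holds.

\smallskip
In the other two cases $A_m^- \subsetneq A_p$. Let $i$ be the number of sets $A_l^+$ that contain $A_p$. The distinct sets $A_1,\dots,A_p$ are among them, so $i \geq p$.

\smallskip
{\it Case 2: $i>p$.} Here $A_i^+=A_p$, and the next smaller member of \eqref{chain} is disjoint from $A_{p+1}$ by \eqref{between}. Thus $A_{p+1} \subset A_i^+ \sm A_i^-$. An essential lift that encloses a subset of $A_{p+1}$ then lies in the annulus between $\ga_i^-$ and $\ga_i^+$, so its image lies in $D(\ga_i) \subset D(\ga_{p+1})$. In other words, the curves of $\Ga_0$ in $\ov{D(\ga_{p+1})}$ form a family closed under taking parents. None of them is polar, so by Lemma \ref{polar} this family is empty.

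The split curves of $\Ga_0$ are therefore among $\ga_1,\dots,\ga_p$. These are polar, so their parents are split, and it follows that $\Ga_0 \subset \{\ga_1,\dots,\ga_p\}$. The only lift of $\ga_l$ that can represent a curve of $\Ga_0$ is $\ga_l^+$. The matrix of $\Ga_0$ is thus a weighted cyclic permutation that respects nesting. So $\Ga_0$ is a single curve, homotopic to a degree $1$ lift of itself, and (a) holds.

\smallskip
{\it Case 3: $i=p$.} Suppose first that $p \geq 1$. Then $A_l^+=A_l$ for $l \leq p$, so $\ga_1^+$ is homotopic to $\ga_1$. If $\ga_1^+$ had degree $2$, then $F:O(\ga_1^+) \to O(\ga_1)$ would be a proper map of degree $2$ whose only critical point is $a$. The non-empty set $A_0 \sm A_1$ would contradict \eqref{hyp}. Hence the degree is $1$ and (a) holds.

Finally, suppose $i=p=0$. Then $\ga_1$ is not polar and $A_1^+ \neq A_0$. Let $X$ be the component of $S \sm \Ga$ containing $a$, and let $X'$ be the component of $F^{-1}(X)$ containing $a$. The curve $\ga_1$ is on $\bd X$. The boundary of $X'$ consists of $\ga_1^+$ and non-polar lifts, so none of its curves encloses all of $A_0$. As in Case 1, each curve $\delta \subset \bd X$ is therefore homotopic to a curve $\delta' \subset \bd X'$. Put $\kappa(\delta)=F(\delta') \subset \bd X$.

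By Lemma \ref{polar}, some $\delta_0 \subset \bd X$ is polar. Then $\delta_0'=\ga_1^+$, so $\delta_1:=\kappa(\delta_0)=\ga_1$ differs from $\delta_0$. For $\delta \neq \delta_0$ the map $F:D(\delta') \to D(\kappa(\delta))$ is proper, so the parents of a curve of $\Ga_0$ in $\ov{D(\delta)}$ lie in $\ov{D(\kappa(\delta))}$. Now $\Ga_0$ has a split curve in $\ov{D(\delta_1)}$ and a polar curve in $\ov{D(\delta_0)}$. By irreducibility, the $\kappa$-orbit of $\delta_1$ must reach $\delta_0$. This gives a cycle $\delta_0,\dots,\delta_{n-1}$ with $n \geq 2$. The disk $\De_1$ contains a critical value of $g$, whose orbit visits $\De_2,\dots,\De_n=\De_0$. Hence $n \leq N$, and (b) holds.
\end{proof}

\section{The central quadratic polynomial}\label{central}

We now prove Theorem \ref{A}. Suppose $f$ and $g$ are not geometrically mateable, so $F$ is obstructed and Proposition \ref{dich} applies. By (Q2) we may assume $q>N$.

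\subsection{The Levy cases}

Suppose (a) holds. For a single curve, Lemma \ref{levy} gives a fixed class that contains a loop. For a component $X$, apply Lemma \ref{levy} to the boundary curves of $X$. Then $F^{\circ m}$ maps $X^m$ homeomorphically onto $X$. Join any two boundary curves by a tame arc in $\ov{X}$, lift it to $\ov{X^m}$, and apply Lemma \ref{shrink} along a subsequence. This shows that all the graphs $G_i$ lie in one ray class. That class is fixed and contains a loop. In both situations $t$ is exceptional by Corollary \ref{fixed}.

Next suppose (b) holds and every $\delta_i'$ has degree $1$. Apply Lemma \ref{levy} to the $\delta_i$, and let $h_m$ be the indicator function of the union of the disjoint disks $\De_i^m$. For $i \neq 0$, the disk $\De_i^{m+1}$ maps homeomorphically onto $\De_{i+1}^m$. By Lemma \ref{split}(ii), the disk $\De_0^{m+1}$ covers $\De_1^m$ twice and its exterior once. Thus
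$$
\sum_{F(z)=w}h_{m+1}(z)=1+h_m(w)
$$
off the boundary curves. Let $G=\bigcup G_i$. For large $m$, the function $h_m$ is constant on any given compact connected subset of $S \sm G$. Every component of $S \sm G$ meets $\T$, where the values of $h_m$ converge. Hence $h_m$ converges on $S \sm G$ to a function that satisfies the hypotheses of Proposition \ref{rigid}, and $t$ is exceptional.

\subsection{Filling in the holes}

It remains to treat (b) when some $\delta_i'$ has degree $2$. Choose an isotopy, stationary near $a$, whose final map $H_0$ carries each $\delta_i$ to $\delta_i'$. Pick points $p_i \in P \cap \De_i$. Define $R_0:S \to S$ to be $F$ outside the disks $\De_i^1$. On $\De_i^1$ let it be a covering of $\De_{i+1}$ that sends $p_i$ to $p_{i+1}$ and is branched at most at $p_i$.

Since $a' \in \De_0^1$, the only preimage of $a$ under $R_0$ is $a$. So $R_0$ has degree $2$, and its critical points are $a$ and one of the $p_i$. In particular, $c$ lies in one of the disks $\De_i^1$. As $c$ is not in the disk $D(\delta_1^-)$, its image $v$ lies in one of the holes, say
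$$
v \in \De_k.
$$

The map $R_0$ is a topological polynomial whose critical points are periodic. By the Berstein--Levy theorem (see \cite{BFH,T1}), it is equivalent to a quadratic center $Q$ of period $n$. Thus $\psi_0 \circ R_0=Q \circ \psi_1$ for homeomorphisms $\psi_0,\psi_1$ that are isotopic relative to $a$ and the $p_i$.

We may assume that near $a$ both agree with the holomorphic conjugacy between the germs $(f,a)$ and $(Q,\infty)$, and that the isotopy is stationary there. Indeed, composing $\psi_0$ with $2j$ Dehn twists around $a$ changes its lift by only $j$ twists, so any discrepancy can be removed. This conjugacy takes the internal ray at angle $s$ to the external ray $R_Q(-s)$. We also choose $\psi_0$ so that the preimages under $\psi_0$ of the finitely many closed rays landing at the roots of the periodic components of $Q$ avoid the closed disks $\ov{\De_i}$ and combine into tame paths.

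Define $R_{m+1}=H_m \circ R_m \circ H_{m+1}^{-1}$. Then $R_m$ agrees with $F$ outside the disks $\De_i^{m+1}$ and maps $\De_i^{m+1}$ onto $\De_{i+1}^m$. Lifting isotopies gives homeomorphisms $\psi_m$ that agree with $\psi_0$ at the $p_i$ and on a fixed neighborhood of $a$, and satisfy
\begin{equation}\label{psi}
\psi_m \circ R_m=Q \circ \psi_{m+1}.
\end{equation}

\subsection{Completion of the proof of Theorem \ref{A}}

Let $U$ be the Fatou component of $Q$ that contains $\psi_0(p_k)$. Take two rays $R_Q(-s)$ and $R_Q(-s')$ landing at the same point of $\bd U$, and let $K$ be the Jordan curve they form with that point and $\infty$. We will show that $K$ does not separate $R_Q(-2t)$ from $U$.

By (Q1), $s$ and $s'$ eventually map to angles of period $n<q$. In particular they differ from $2t$. For $m$ in a suitable arithmetic progression, $Q^{\circ m}$ maps $K$ homeomorphically onto a fixed curve $K_0$ made of two rays at the root of $U$. Put
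$$
\beta=\psi_0^{-1}(K_0), \qquad \beta_m=\psi_m^{-1}(K).
$$
By \eqref{psi} and induction, $\beta_m$ avoids the disks $\De_i^m$ and is a lift of $\beta$ under $F^{\circ m}$. It begins and ends at $a$ along the internal rays at angles $s$ and $s'$. Pass to a subsequence to which Lemma \ref{shrink} applies. Then $\beta_m$ approaches the union $Z$ of these two closed internal rays and finitely many rays from the class $C$ of $z(s)$.

An iterate of $F$ maps $C$ into the class of a point $z(s_0)$, where $s_0$ has period $n$. The rays of the latter class have period $n<q$, so by Lemma \ref{cut} it contains no cut point of $f$. Since $f$ is a local homeomorphism near its Julia set, $C$ contains none either.

Let $\varepsilon \subset K_f$ be the regulated arc from $a$ to $v$, that is, the arc which crosses Fatou components along internal rays. As $v \in W_1$, it starts along the internal ray at angle $2t$. Every point of the Julia set on $\varepsilon$ is a cut point. Hence $\varepsilon \cap Z=\{a\}$, and $\varepsilon \cap \beta_m=\{a\}$ for large $m$ in our subsequence. The set $(\varepsilon \sm \{a\}) \cup \De_k^m$ is then connected, contains $p_k$, and avoids $\beta_m$. Applying $\psi_m$, we see that $R_Q(-2t)$ and $U$ lie on the same side of $K$.

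As this holds for every such $K$, (Q1) shows that $R_Q(-2t)$ lands on $\bd U$. Its periodic preimage $R_Q(-t)$ lands on the boundary of another component in the same cycle. Replacing $Q$ by its complex conjugate, we conclude that $t$ is $n$-tuned, with $2 \leq n \leq N$. \qed

\section*{Appendix. An obstruction without Levy cycles}

Here we prove Theorem \ref{C}. The example is a combinatorial version of the basilica with a pole inserted at its critical value, in the spirit of the singular perturbations of McMullen and Godillon. All angles are measured on the equator, in units of $1/78$.

\medskip
\noindent
{\bf The polynomials.} Let $f \in \LL_0(1/3)$ be the center with $f(v)=a'$. It is the center of the capture component attached to the main Mandelbrot copy at the tip corresponding to $z^2-2$ (see \cite{Ro} and \cite[\S 4.3]{PZ}). The wakes $W_0$, $W'$ and $W_1$ lie over the arcs $(19.5,48.75)$, $(22.75,45.5)$ and $(58.5,68.25)$.

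For the second polynomial, consider the critical portrait with the two Fatou classes $\{60,8\}$ and $\{20,46\}$. Under $\m_3$,
$$
60 \mapsto 24 \mapsto 72 \mapsto 60, \qquad 8 \mapsto 24, \qquad 20,\,46 \mapsto 60.
$$
By Poirier's theorem \cite[Theorem I.3.9]{Po}, every admissible critical portrait is the marking of a monic postcritically finite polynomial. Of his admissibility conditions, only (c.6) is not immediate. By his Lemma I.3.10, it asks that $60$ be the only angle of period $3$ whose orbit visits the arcs $[60,86)$, $[20,46)$, $[60,86)$ in this order. The first two conditions leave $60$, $63$ and $66$, whose second images are $72$, $21$ and $48$. So the portrait is admissible.

Let $g$ be the complex conjugate of the resulting polynomial. It has critical points $\om$ and $c'$, with
$$
c' \mapsto \om \mapsto w_1 \mapsto w_2 \mapsto \om.
$$
Extending external rays by internal rays, we get arcs in the southern hemisphere that join $60$ and $8$ to $\om$, $20$ and $46$ to $c'$, $24$ to $w_1$, and $72$ to $w_2$. The marked set is $P=\{a,a',v,\om,w_1,w_2\}$.

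\medskip
\noindent
{\bf The obstruction.} Let $\alpha_0$ be an arc that runs inside $W'$ from $a'$ to the point $24 \in \T$, and then along the extended ray to $w_1$. Let $\alpha_1$ be its lift through $60$. It runs inside $W_1$ from $v$ to the equator, and then on to $\om$. Let $\ga_0$ and $\ga_1$ be the boundaries of thin neighborhoods of these disjoint arcs.

The component of $F^{-1}(\alpha_0)$ containing $\alpha_1$ is an arc that continues from $\om$ through the point $8$ to an unmarked preimage of $a'$. Hence $\ga_0$ has a lift of degree $2$ homotopic to $\ga_1$.

The set $F^{-1}(\alpha_1)$ contains a Jordan curve through $c$ and $c'$ that crosses the equator at $20$ and $46$. Its northern part lies in $W_0 \sm \ov{W'}$. The disk that it bounds on the side of the arc $(20,46)$ contains $\alpha_0$, and no marked points other than $a'$ and $w_1$. Hence $\ga_1$ is split, its annulus contains $c$ and $c'$, and both $\ga_1^-$ and $\ga_1^+$ have degree $1$ and are homotopic to $\ga_0$.

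The Thurston matrix of $\{\ga_0,\ga_1\}$ thus has off-diagonal entries at least $2$ and $1/2$, so this multicurve is an obstruction.

\medskip
\noindent
{\bf There is no Levy cycle.} Suppose $L$ is a Levy cycle, and let $i(\cdot,L)$ denote the sum of the geometric intersection numbers with its curves. Each curve of $L$ is homotopic to a degree $1$ lift of the next. Therefore the lifts of a curve $\ga$ have total intersection number at most $i(\ga,L)$ with $L$ (compare \cite{PT}). This gives
$$
2\,i(\ga_0,L) \leq i(\ga_1,L) \leq i(\ga_0,L).
$$
So both numbers vanish, and we may take the curves of $L$ outside $\ov{D(\ga_1)}$.

By Lemma \ref{split}(i) and \eqref{hyp}, $L$ contains a polar curve, hence a split curve $\lambda$. The annulus of a split curve contains two of the points $c,c',\om$, so the curve encloses $v$ or $\om$. Thus every split curve of $L$ encloses $\ga_1$.

Now $\lambda$ is homotopic to a degree $1$ lift $\lambda'$ of some $\eta \in L$, and $\lambda'$ encloses the critical point $\om$. By Lemma \ref{split}, $\lambda'$ can be neither a non-polar lift nor $\eta^-$. So $\eta$ is split and $\lambda'=\eta^+$. The annulus of $\eta$ contains $\om$. It also contains $c$ and $c'$, because $\eta$ encloses $\ga_1$. By Lemma \ref{split}(ii), $\eta^+$ has degree $2$, which is a contradiction.

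\medskip
By \cite[Theorem A]{BD}, a Levy-free postcritically finite branched covering of degree at least $2$ that is not doubly covered by a torus endomorphism is equivalent to an expanding map. By \cite[Theorem E]{BD}, if the formal mating of two centers is equivalent to an expanding map, then their topological mating is a sphere map conjugate to it. Hence $f$ and $g$ are topologically mateable. Their topological mating is obstructed, so it is not conjugate to a rational map. \qed

\end{document}
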